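\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{tcolorbox}
\usepackage{thm-restate}
\usepackage[font={small,it}]{caption}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Short Canonical Systems of Loops on Non-Orientable Surfaces:\\ A Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuladi, Hubard and de Mesmay proved that for every graph cellularly embedded on
a non-orientable surface, one can compute in polynomial time a canonical system
of loops in which each loop crosses each edge at most $30$ times. We give a
short, self-contained proof of this theorem, with $6$ in place of $30$ and with
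running time $O(gn)$ for genus $g$ and $n$ edges. The proof removes one
cross-cap at a time. It rests on one observation: the cuts can be chosen so
that they only split separating arcs, and so that both halves of a split arc
become orienting. Hence no edge is split twice.
\end{abstract}

\section{Introduction}

\subparagraph*{Short canonical decompositions.}
A closed non-orientable surface of genus $g$ can be opened into a disk by
cutting along $g$ one-sided loops whose ends appear in the order
$a_1a_1a_2a_2\dots a_ga_g$ around a common base point. Such a family is a
\emph{non-orientable canonical system of loops}. When a graph is drawn on the
surface, one would like the system to be \emph{short}: each loop should cross
each edge a number of times that is bounded independently of the genus. This is
a special case of a conjecture of Negami~\cite{negami} on joint crossing
numbers.

For orientable surfaces, Lazarus, Pocchiola, Vegter and Verroust~\cite{lpvv}
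showed how to compute a canonical system with at most four crossings between a
loop and an edge, in time $O(gn)$ for a graph with $n$ edges. The non-orientable
case was settled two decades later by Fuladi, Hubard and de Mesmay~\cite{fhm},
with at most $30$ crossings and in polynomial time. Their proof first inserts a
short orienting curve, obtained from Matou\v{s}ek, Sedgwick, Tancer and
Wagner~\cite{mstw}. It then runs a version of the cross-cap drawing algorithm of
Schaefer and \v{S}tefankovi\v{c}~\cite{ss}, in an order dictated by a tree of
components and by the theory of sorting by signed reversals~\cite{hp}. Finally,
it follows every move of that algorithm in the dual of the drawing, in order to
connect the cross-caps by short paths. Bulavka, Colin de Verdi\`ere and
Fuladi~\cite{bcf} later reached time $O(gn)$ for a different, non-canonical
pattern of loops. We are not aware of another proof for the canonical pattern.

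\subparagraph*{Our results.}
We prove the theorem of~\cite{fhm} in the following stronger form.

\begin{restatable}{theorem}{canonical}\label{T:main}
Let $G$ be a graph with $n$ edges, cellularly embedded on a closed
non-orientable surface $N$ of genus $g$. One can compute in time $O(gn)$ a
non-orientable canonical system of loops in which each loop intersects each edge
of $G$ in at most $6$ points.
\end{restatable}

The proof uses only the classification of surfaces and the parity of crossing
numbers. It needs none of the three stages described above. It also yields, as a
by-product, the cross-cap drawings of Schaefer and \v{S}tefankovi\v{c} from which
the earlier proof starts (Remark~\ref{R:ss}).

\subparagraph*{Main ideas and proof techniques.}
Removing a neighborhood of a spanning tree turns the other edges into disjoint
arcs on a surface with one boundary component. We cut this surface along a
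one-sided arc $c$, which lowers the genus by one, and recurse. The loop
associated with $c$ is obtained by sliding the ends of $c$ along the boundary to
the base point. Sliding costs at most two crossings for each end of an arc. So
the loops are short provided that each edge consists of a bounded number of arcs
throughout the recursion.

The difficulty is that $c$ must not be \emph{orienting}, that is, the cut must
leave a non-orientable surface until the last step. This can force $c$ to split
some arcs, and a priori the same edge could be split at many steps. We show that
$c$ can be chosen to split only \emph{separating} arcs, and in such a way that
both halves of each split arc become orienting. An orienting arc is not
separating, and it remains orienting after a cut that avoids it. It is therefore
never split, and each edge consists of at most two arcs at all times.

Several ingredients come from earlier work. Removing the topology piece by piece
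and routing the loops along the boundary is in the spirit of~\cite{lpvv}. Our two
choices for $c$ are adapted from two moves of Schaefer and
\v{S}tefankovi\v{c}~\cite{ss}, called the one-sided loop move and the
concatenation move in~\cite{fhm}. The idea of keeping track of an orienting loop
through these moves is from~\cite{fhm}. Both papers, however, concatenate only
when no separating loop is left, and deal with separating loops by drawing the
two sides independently and merging the drawings. The new point here is to
concatenate \emph{across} the separating arcs and to observe that their halves
become orienting.

\subparagraph*{Outline.}
Section~\ref{S:prelim} fixes the terminology and recalls some standard facts
about arcs. Section~\ref{S:main} proves Theorem~\ref{T:main}.

\section{Preliminaries}\label{S:prelim}

We refer to Mohar and Thomassen~\cite{mt} for background. All curves are
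piecewise linear and in general position, and embedded graphs may have loops and
multiple edges.

\subparagraph*{Surfaces and arcs.}
Throughout, $\Sigma$ is a compact connected non-orientable surface with exactly
one boundary component. Its genus is $g\geq 1$, so $\chi(\Sigma)=1-g$. An
\emph{arc} is a simple path that meets $\partial\Sigma$ exactly at its two ends.
It is \emph{separating} if cutting along it disconnects $\Sigma$, and
\emph{orienting} if cutting along it gives an orientable surface. It is
\emph{one-sided} if it forms an orientation-reversing closed curve together with
a segment of $\partial\Sigma$ joining its ends, and \emph{two-sided} otherwise.
Equivalently, it is one-sided if it becomes a one-sided loop when
$\partial\Sigma$ is collapsed to a point.

A \emph{filling system} is a finite set of pairwise disjoint arcs that cuts
$\Sigma$ into disks. Its arcs may be parallel to each other or to the boundary.
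Its \emph{dual graph} has a vertex for each disk and an edge $\alpha^*$ for each
arc $\alpha$.

\subparagraph*{Parity of crossings.}
For an arc $\alpha$ and a closed curve $\gamma$ in the interior of $\Sigma$, let
$[\alpha](\gamma)\in\mathbb{Z}_2$ be the parity of their number of crossings. Let
$w(\gamma)=1$ if $\gamma$ reverses the orientation, and $w(\gamma)=0$ otherwise.
Both $[\alpha]$ and $w$ are linear forms on the $g$-dimensional space
$H_1(\Sigma;\mathbb{Z}_2)$, and $w\neq0$. The following facts are standard; we
include their proofs.

\begin{lemma}\label{L:basic}
Let $\alpha$ be an arc and $A$ a filling system in $\Sigma$.
\begin{enumerate}[(a)]
\item The arc $\alpha$ is separating if and only if $[\alpha]=0$, and orienting
if and only if $[\alpha]=w$. In particular, it cannot be both.
\item If $\alpha$ is one-sided and not orienting, cutting along $\alpha$ gives a
connected non-orientable surface of genus $g-1$ with one boundary component.
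\item The system $A$ contains a one-sided arc. If $g\geq2$, it also contains a
non-orienting arc.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every closed curve crosses a separating arc an even number of times, while
some closed curve crosses a non-separating arc exactly once. If $[\alpha]=w$,
all closed curves avoiding $\alpha$ preserve the orientation, so $\alpha$ is
orienting. Conversely, an orientation of the cut surface cannot extend across
$\alpha$, since $\Sigma$ is non-orientable. It therefore flips at each crossing
with $\alpha$, and $[\alpha]=w$.

(b) Since $\alpha$ is one-sided, its two copies and the two segments of
$\partial\Sigma$ between its ends form a single circle after the cut. The cut
surface is thus connected, and its Euler characteristic is
$\chi(\Sigma)+1=1-(g-1)$.

(c) Collapsing $\partial\Sigma$ turns $A$ into a one-vertex graph cellularly
embedded on a non-orientable surface. Its loops generate the fundamental group,
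so one of them is one-sided. Next, $\Sigma$ deformation retracts onto the dual
graph of $A$, and $[\alpha]$ records whether a cycle of this graph uses
$\alpha^*$. So the forms $[\alpha]$ with $\alpha\in A$ span the dual space of
$H_1(\Sigma;\mathbb{Z}_2)$. If $g\geq 2$, they are not all equal to $w$.
\end{proof}

\section{Non-orientable Canonical System of Loops}\label{S:main}

We choose the cut in Section~\ref{S:cut}, carry out the induction in
Section~\ref{S:induction}, and deduce the theorem in Section~\ref{S:proof}.

\subsection{Choosing the Cut}\label{S:cut}

\begin{lemma}\label{L:cut}
Let $A$ be a filling system in $\Sigma$ and assume that $g\geq2$. There is a
one-sided non-orienting arc $c$, whose ends can be taken arbitrarily close to
ends of arcs of $A$, with the following property. If an arc $s\in A$ meets $c$,
then $s$ is separating, it crosses $c$ exactly once, and its two halves are
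orienting arcs of the surface $\Sigma'$ obtained by cutting $\Sigma$ along $c$.
\end{lemma}

\begin{proof}
If $A$ contains a one-sided non-orienting arc, let $c$ be a parallel copy of it,
disjoint from $A$. From now on, assume that every one-sided arc of $A$ is
orienting.

Let $A_0$ be the set of non-separating arcs of $A$. In any filling system, the
two sides of a separating arc belong to different disks, so deleting this arc
merges two disks into one. Hence $A_0$ is a filling system. By
Lemma~\ref{L:basic}(c), it contains a one-sided arc, and also a non-orienting
arc, which is two-sided by our assumption. Walking along $\partial\Sigma$, we
thus find a segment $\beta$, with no end of $A_0$ in its interior, that joins an
end of a one-sided arc $o\in A_0$ to an end of a two-sided arc $t\in A_0$. We
have $[o]=w$ and $[t]\neq 0$.

Cut $\Sigma$ along $A_0$ and let $P$ be the disk containing $\beta$. Its boundary
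alternates between copies of arcs of $A_0$ and segments of $\partial\Sigma$, and
$o,\beta,t$ appear consecutively on it. Draw $P$ as a round disk in which the
arcs of $A\setminus A_0$ lying in $P$ are straight chords. Let $c$ be the
straight chord from a point just before $o$ to a point just after $t$, and let
$Q$ be the part of $P$ between $c$ and $o,\beta,t$; see Figure~\ref{F:cut}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
  \fill[gray!18] (2:2) arc (2:178:2) -- cycle;
  \draw (0,0) circle (2);
  \draw[line width=2.2pt] (120:2) arc (120:168:2);
  \draw[line width=2.2pt] (12:2) arc (12:60:2);
  \draw[line width=2.2pt] (200:2) arc (200:238:2);
  \draw[line width=2.2pt] (298:2) arc (298:338:2);
  \draw[red,thick,dashed] (178:2) -- (2:2);
  \draw[blue,thick] (90:2) -- (266:2);
  \node at (144:2.3) {$o$};
  \node at (36:2.3) {$t$};
  \node at (90:2.3) {$\beta$};
  \node at (0.85,0.85) {$Q$};
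  \node[red] at (1.1,-0.17) {$c$};
  \node[blue] at (-0.32,1.0) {$s'$};
  \node[blue] at (-0.42,-1.0) {$s''$};
\end{tikzpicture}
\caption{The disk $P$. Its thick sides are copies of arcs of $A_0$ and its thin
sides lie on $\partial\Sigma$. After the cut along $c$, the half $s'$ of a
separating arc is parallel to the orienting arc $o$.}
\label{F:cut}
\end{figure}

When $\partial\Sigma$ is collapsed, $c$ becomes homotopic to the concatenation of
the one-sided loop $o$ and the two-sided loop $t$, so $c$ is one-sided. A closed
curve enters $Q$ as often as it leaves it, so $[c]=[o]+[t]=w+[t]\neq w$. Thus $c$
is not orienting.

Suppose that $s\in A$ meets $c$. Then $s$ is a chord of $P$, hence a separating
arc, and it has exactly one end on $\beta$. It crosses $c$ once, and is split
into a half $s'$ going from $\beta$ to $c$ inside $Q$ and another half $s''$. Let
$\gamma$ be a closed curve in the interior of $\Sigma'$. One of the two parts
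into which $s'$ divides $Q$ is a disk bounded by $s'$, $o$ and two segments of
$\partial\Sigma'$. Therefore
\[ [s'](\gamma)=[o](\gamma)=w(\gamma). \]
Since $s$ is separating in $\Sigma$, we also have
$[s'](\gamma)+[s''](\gamma)=[s](\gamma)=0$. So $[s']=[s'']=w$ on $\Sigma'$, and
both halves are orienting.
\end{proof}

\subsection{The Algorithm}\label{S:induction}

The algorithm takes a filling system $A$ in $\Sigma$ and a segment $I$ of
$\partial\Sigma$ disjoint from $A$, which plays the role of the base point. It
returns $g$ arcs with ends in $I$.

\begin{tcolorbox}
\textbf{The algorithm on input $(\Sigma,A,I)$:}
\begin{itemize}
\item \textbf{Step 1: Choose an arc $c$ disjoint from $I$.} If $g\geq2$, take it
from Lemma~\ref{L:cut}. If $g=1$, take a parallel copy of a one-sided arc of $A$.
\item \textbf{Step 2: Recurse.} Split $I$ into two segments $I'$ and $I''$. If
$g\geq2$, cut $\Sigma$ and $A$ along $c$ to get $\Sigma'$ and $A'$, and let
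$a_1,\dots,a_{g-1}$ be the output on $(\Sigma',A',I')$.
\item \textbf{Step 3: Slide.} Let $J$ be the segment of $\partial\Sigma$ that
begins with $I''$, runs away from $I'$, passes one end $p$ of $c$ and stops at
the other end $q$. Slide first $p$ and then $q$ back along $J$ into the interior
of $I''$, keeping the arc simple and very close to $c\cup J$. The resulting arc is
$a_g$.
\end{itemize}
\end{tcolorbox}

\begin{lemma}\label{L:induction}
The algorithm returns pairwise disjoint one-sided arcs $a_1,\dots,a_g$ whose ends
lie in the interior of $I$, in the order $a_1a_1a_2a_2\dots a_ga_g$. Each $a_i$
crosses each orienting arc of $A$ at most $3$ times, and each arc of $A$ at most
$6$ times.
\end{lemma}

\begin{proof}
We use induction on $g$. Both for $g=1$ and for $g\geq2$, the arc $c$ is
one-sided, crosses each arc of $A$ at most once, and avoids the orienting ones.

\medskip\noindent\textbf{The arcs $a_1,\dots,a_{g-1}$.}
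Assume that $g\geq 2$. By Lemma~\ref{L:basic}(b), $\Sigma'$ is non-orientable of
genus $g-1$ with one boundary component. The system $A'$ fills it, since $c$ only
subdivides the disks of $A$ into smaller disks. So the induction hypothesis
applies. Let $\alpha\in A$.
\begin{itemize}
\item If $\alpha$ avoids $c$, it is an arc of $A'$, so it is crossed at most $6$
times by each of $a_1,\dots,a_{g-1}$. If $\alpha$ is orienting in $\Sigma$, the
identity $[\alpha]=w$ restricts to $\Sigma'$. Then $\alpha$ is orienting in
$\Sigma'$ and is crossed at most $3$ times.
\item If $\alpha$ meets $c$, it is not orienting, and by Lemma~\ref{L:cut} it is
the union of two orienting arcs of $A'$. It is crossed at most $3+3=6$ times.
\end{itemize}

\noindent\textbf{The arc $a_g$.}
The arcs $a_1,\dots,a_{g-1}$ meet $\partial\Sigma'$ only in the interior of $I'$,
so they avoid a neighborhood of $c\cup J$. We draw $a_g$ in this neighborhood.
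Then all the arcs are disjoint and their ends are in the required order. Sliding
preserves sidedness, so $a_g$ is one-sided.

Let $Y\subset J$ be the segment from $p$ to $q$. The arc $a_g$ follows $c$ once,
$Y$ once, and $J\setminus Y$ at most twice. It therefore crosses an arc
$\alpha\in A$ at most once along $c$, once for each end of $\alpha$ in $Y$, and
twice for each end of $\alpha$ in $J\setminus Y$. This makes at most $5$
crossings. Now let $\alpha$ be orienting. The closed curve $c\cup Y$, pushed
slightly off the boundary, reverses the orientation, so it crosses $\alpha$ an odd
number of times. Since $\alpha$ avoids $c$, exactly one end of $\alpha$ lies in
$Y$. Hence $a_g$ crosses $\alpha$ at most $1+2=3$ times.
\end{proof}

\subsection{The Proof of the Main Theorem}\label{S:proof}

\canonical*

\begin{proof}
Let $D$ be a thin disk neighborhood of a spanning tree of $G$, and let $\Sigma$ be
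$N$ minus the interior of $D$. The edges of the tree lie in $D$, and every other
edge meets $\Sigma$ in a single arc. These arcs form a filling system $A$ because
$G$ is cellularly embedded. Choose a segment $I\subset\partial\Sigma$ disjoint
from $G$, and let $a_1,\dots,a_g$ be the arcs of Lemma~\ref{L:induction}. Inside a
small half-disk of $D$ that is attached along $I$ and avoids $G$, join their $2g$
ends to a point $b$ by paths meeting only at $b$.

We obtain $g$ simple one-sided loops that meet only at $b$, with cyclic order
$a_1a_1\dots a_ga_g$, and each of them crosses each edge of $G$ at most $6$
times. A regular neighborhood of their union is a disk with $g$ twisted bands,
each attached along two consecutive intervals. It has one boundary circle and
Euler characteristic $1-g$. Its complement is thus connected, with Euler
characteristic $(2-g)-(1-g)=1$, so it is a disk. The loops form a non-orientable
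canonical system.

\medskip\noindent\textbf{Running time.}
We store $(\Sigma,A)$ as a set of polygons together with their gluings. There are
never more than $2n$ arcs, since the halves of a split arc remain orienting and
are not split again. We check that each of the $g$ calls takes time $O(n)$.

One walk around $\partial\Sigma$ gives the sidedness of all the arcs, and the
separating arcs are the bridges of the dual graph. Pick a one-sided arc $o$, and
test whether it is orienting by trying to orient the polygons coherently across
all the other arcs. If it is, then the cycle space of the dual graph minus $o^*$
is the kernel of $w$. The bridges of this smaller graph therefore correspond
exactly to the arcs $\alpha\neq o$ with $[\alpha]\in\{0,w\}$. So in linear time we
either find a one-sided non-orienting arc of $A$ or conclude that there is none.
Finding $\beta$, tracing $c$, cutting and sliding take linear time as well.
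Finally, each crossing of $a_g$ with an edge of $G$ is next to an end of an arc of
$A$ or at a point of $c$. It can thus be inserted in constant time in the ordered
list of crossings along that edge.
\end{proof}

\begin{remark}\label{R:ss}
In Step 3, output instead the closed curve $c\cup Y$, pushed slightly off the
boundary. It crosses each orienting arc exactly once, and each arc that avoids
$c$ at most twice. It crosses an arc that meets $c$ at most three times, hence at
most twice, as such an arc is separating. The same induction, with $1$ and $2$ in
place of $3$ and $6$, gives $g$ disjoint one-sided closed curves that each cross
each edge of $G$ at most twice. Cutting $N$ along them leaves a sphere with $g$
holes. For cellular embeddings on non-orientable surfaces, this recovers the
theorem of Schaefer and \v{S}tefankovi\v{c}~\cite{ss} that there is a cross-cap
drawing with $g$ cross-caps in which no edge passes through a cross-cap more than
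twice.
\end{remark}

\end{document}
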